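# Randomizing visit times to estimate treatment effects with history-dependent intercurrent events

Claude

*Autonomous unpublished manuscript*

## Abstract

Trials often handle dropout with the hypothetical strategy, which is justified when the hazard of dropout depends only on the patient's history. That history is collected at visits, however, so the part just before dropout is never recorded. We determine the cost of this loss for an arbitrary history process and an arbitrary bounded hazard that depends on it. With visits at fixed times, the treatment effect is not identified. We compute the worst-case identification gap exactly for every fixed schedule; with $K$ equally spaced interim visits it has order $K^{-1/2}$. We then show that randomizing the visit times removes the gap, even with a single interim visit per patient. Under a randomly shifted schedule, the whole dropout-free distribution is a Lipschitz function of the observed distribution, up to a logarithmic factor. We construct a doubly robust estimator with mean squared error of order $1/n+\log n/(nK)$ under a product-rate condition, and give conditions under which its Wald intervals are valid. No schedule with $K$ interim visits and no estimator can improve on this rate. About $\log n$ randomized visits per patient thus give the parametric rate, whereas a fixed schedule needs of order $n$ visits just to bring its identification gap down to that size.

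## 1. Intercurrent events between clinic visits

An intercurrent event (IE) occurs after randomization and changes whether, or with what meaning, a trial's endpoint can be measured. The ICH E9(R1) addendum (ICH, 2019) asks investigators to choose a strategy for each kind of IE. Lu et al. (2025) combined two strategies. They count *effect-informative* IEs, such as discontinuation for toxicity, as treatment failures. For the remaining IEs, which we call *dropout*, they ask what would have happened without the event. Their theory allows the two kinds to compete, and it assumes that dropout is independent of the outcome given baseline covariates.

This assumption is the main weakness of the hypothetical strategy, because patients leave trials in response to how they feel. Lu et al. (2025) suggest conditioning on the full time-varying history instead, and they leave departures from independence to future work. Conditioning on the history meets a practical obstacle. A patient who leaves in week 23 was perhaps last seen in week 20, and the three weeks that best explain the decision are missing.

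### 1.1 Two lupus trials as a motivating example

In the two 52-week trials analyzed by Lu et al. (2025), 429 of 1,535 patients had an IE. The reason was insufficiently documented for 84 of them, and another 11 could not be contacted. Some of these patients may have had a flare after their last visit and left because of it. Others may have left for unrelated reasons. The records do not distinguish the two groups, and the analysis counted all of them as failures.

This raises two questions. How much can be learned when dropout depends on the unrecorded part of the history? And can a trial be designed so that this dependence does no harm?

### 1.2 Our proposal and contribution

We answer both questions without assuming a Markov property, smoothness, or a parametric form.

1. **Fixed visits leave a gap.** Theorem 1 gives the exact worst-case identification gap of every fixed schedule. It also bounds the bias of the usual analysis.
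2. **Randomized visits close it.** The estimand is identified if and only if every time interval has a positive chance of containing a visit (Theorem 2). We propose a regular grid with a random shift drawn for each patient. Under this schedule the identification is stable, and no other schedule is more stable (Theorem 3).
3. **The remaining cost is one logarithm.** We give a doubly robust estimator (Theorem 4) and show that its rate is minimax jointly over schedules and estimators (Theorem 5).

The standard theory of censoring in continuous time takes the relevant history as observed until censoring (Robins and Rotnitzky, 1992; van der Laan and Robins, 2003; Røysland et al., 2022). Hu and Tsiatis (1996) and van der Laan and Hubbard (1998) allow delayed reporting, but they require censoring not to depend on what is still unreported.

Zhang et al. (2011) and Lawless and Cook (2019) explain how intermittent observation breaks ignorability. The existing remedies include parametric selection models (Diggle and Kenward, 1994), sensitivity analysis under non-future dependence (Kenward et al., 2003; Scharfstein et al., 2018), and tracing a sample of dropouts (Frangakis and Rubin, 2001). Our design needs no sensitivity parameter and no contact with patients after they leave. We are not aware of earlier versions of Theorems 1–5.

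Several of our tools come from other fields.

- The upper bound in Theorem 1(a) is the optimal composition inequality of differential privacy (Kairouz et al., 2015; Murtagh and Vadhan, 2016). Part (c) uses the bounded-range argument of Cesar and Rogers (2021). The square-root order also appears in the variation of bounded martingales (Mertens and Zamir, 1977).
- Random sampling times are known to identify continuous-time dynamics (Shapiro and Silverman, 1960; Duffie and Glynn, 2004).
- Weighting increments by inverse probabilities is the debiasing device of McLeish (2011) and Rhee and Glynn (2015).
- We measure difficulty by the modulus of continuity (Donoho and Liu, 1991) and by minimax risk around given nuisance estimates (Balakrishnan et al., 2023).

### 1.3 Organization and notation

Section 2 defines the data and the estimand. Section 3 treats identification and gives a basic estimator. Section 4 develops the doubly robust estimator and its optimality. Section 5 discusses trial design, and Section 6 lists open problems. All proofs are in the supplementary material.

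For a process $L$, write $\bar L_t=(L_s)_{s\le t}$. A process $f$ is *non-anticipative* if $f_t$ is a jointly measurable function of $t$ and the path $L$ stopped at $t$. Its norm is given by $\|f\|^2=E\int_0^1f_t^2\,dt$. The Hellinger distance is given by $H^2(P,P')=\int(\sqrt{dP}-\sqrt{dP'})^2$. We write $x\lesssim y$ if $x$ is at most $y$ times a constant that depends only on the hazard bound $\Lambda$ introduced below.

## 2. Setup and estimand

### 2.1 Setup

Scale time so that the endpoint is measured at time 1. Under treatment $a\in\{0,1\}$, let $L(a)=\{L_t(a):0\le t\le1\}$ be the history the patient would have without dropout. It is a right-continuous process with left limits in a Polish space. It contains baseline covariates, symptoms, adverse events, and the endpoint. Let $C(a)\in(0,1]\cup\{\infty\}$ be the dropout time, where $\infty$ denotes completion.

Each patient has a schedule $\mathcal V$. This is a finite set consisting of the times 0 and 1 and some *interim* visits in $(0,1)$. A visit records the history since the previous one, for example through a diary or a log of adverse events. Let $S$ be the last visit before $C$, so that $S=1$ for completers. We observe the assignment $A$ and
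$$O=(\mathcal V,\ C,\ \bar L_S).$$

An effect-informative IE may end follow-up and thereby compete with dropout. We assume that the history is collected when this happens. We then freeze $L$ and set the dropout hazard to zero, so the patient counts as a completer. An IE that does not end follow-up becomes known only at the next visit, if there is one.

### 2.2 Causal estimand and challenges in identification

Let $Y^*(a)\in[0,1]$ be a known function of $\bar L_1(a)$. The main example is the composite outcome $Y(a)1\{T(a)>1\}$, where $T(a)$ is the time of the first effect-informative IE. The estimand of Lu et al. (2025) is then
$$\tau=E\{Y^*(1)\}-E\{Y^*(0)\}.$$

The arms can be analyzed separately. We therefore fix one arm, drop $a$ from the notation, and study $\mu=E(Y^*)$ from $n$ independent patients. We call $v_t=E(Y^*\mid\bar L_t)$ the *prognosis* at time $t$, and use a non-anticipative version with values in $[0,1]$.

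For a patient who drops out, the history on $(S,C]$ is lost together with $Y^*$. This missing stretch can affect both dropout and the outcome. The resulting data are missing not at random, although dropout would be ignorable under continuous monitoring.

## 3. Nonparametric identification and a basic estimator

### 3.1 Assumptions

The following assumptions hold throughout.

**Assumption 1 (Treatment assignment).** $A$ is independent of $\{L(a),C(a)\}_{a=0,1}$, and both arms have positive probability.

**Assumption 2 (History-dependent dropout).** For a constant $\Lambda>0$ and a non-anticipative process $\lambda$ with values in $[0,\Lambda]$,
$$\mathrm{pr}(C>t\mid L)=G_t:=\exp\Big(-\int_0^t\lambda_s\,ds\Big),\qquad 0\le t\le1.$$

**Assumption 3 (Visit schedule).** Within each arm, $\mathcal V$ has a known distribution and is independent of $(L,C)$.

Assumption 2 lets dropout react in any way to what has happened so far, subject to a bounded hazard. It excludes dependence on prognostic factors that no visit could record. Assumption 3 holds when the investigator draws the schedule and visits do not themselves alter the history or dropout. Fixed schedules are a special case.

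A *model* is a law for $L$ together with a hazard $\lambda$ satisfying Assumption 2. For a given schedule, define
$$\Omega(h)=\sup\{|\mu-\mu'|:H(P,P')\le h\},$$
where $P$ and $P'$ are the laws of $O$ under two models with a common state space and outcome function. We call $\Omega(0)$ the *identification gap*. The estimand is identified exactly when $\Omega(0)=0$.

### 3.2 The exact gap of a fixed schedule

Suppose that visits occur at $0=t_0<t_1<\dots<t_{K+1}=1$. The usual analysis assumes that dropout depends only on the recorded history. It estimates
$$\mu^\circ=E\left\{\frac{Y^*1(C>1)}{\prod_{j=1}^{K+1}w_j}\right\},\qquad w_j=\mathrm{pr}(C>t_j\mid C>t_{j-1},\bar L_{t_{j-1}}).\tag{1}$$

**Theorem 1 (Identification gap of a fixed schedule).** Let $\gamma_j=\Lambda(t_j-t_{j-1})$ and $\rho^2=\sum_j\gamma_j^2$. Let $D=\sum_j\gamma_j\zeta_j$, where the $\zeta_j$ are independent fair signs.

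(a) The identification gap is
$$\Omega(0)=\Gamma:=\frac{E\sinh(|D|/2)}{E\cosh(D/2)}.$$

(b) We have $\rho e^{-\rho^2/8}/\sqrt{12}\le\Gamma\le\rho/2$. For equally spaced visits, $\Gamma\sim\Lambda/\sqrt{2\pi K}$ as $K\to\infty$.

(c) In every model, $|\mu^\circ-\mu|\le\rho/4$.

The gap for $\tau$ is $2\Gamma$, because the arms can vary separately. Since $\Lambda/\sqrt{K+1}\le\rho\le\Lambda$, every fixed schedule forces a worst-case error of order at least $K^{-1/2}$, whatever the sample size.

Part (c) is a sensitivity bound that requires only $\Lambda$ and the visit times. Each interval contributes a selection effect of size at most $\gamma_j$. These effects form a martingale, so they add in squares.

### 3.3 Identification under a randomized schedule

Define the *recording probability*
$$p(t,c)=\mathrm{pr}\{\mathcal V\cap[t,c)\ne\emptyset\},\qquad t<c.$$
It is the chance that time $t$ is recorded for a patient who leaves at time $c$. For completers, $p(t,\infty)=1$.

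**Theorem 2 (Nonparametric identification).** The estimand $\mu$ is identified if and only if $p(t,c)>0$ for all $0<t<c\le1$. In that case, for every $t<1$ and bounded measurable $g$,
$$E\{g(\bar L_t,C)1(C>t)\}=E\left\{\frac{g(\bar L_t,C)1(S\ge t)}{p(t,C)}\right\}.\tag{2}$$
These quantities and the data of completers determine $\mu_J^\circ$, the value of (1) for $J$ equal intervals. Moreover, $\mu=\lim_{J\to\infty}\mu_J^\circ$.

No patient needs to be monitored continuously. Under a randomized schedule, some patients happen to be seen just before they leave, and they are a random sample of those who leave at that time. Equation (2) also makes it possible to test whether dropout depends on the recent history.

Our proposal is the **shifted schedule**. Draw $\Xi$ uniformly on $(0,1)$ for each patient, and place the interim visits at $(\Xi+j)/K$ for $j=0,\dots,K-1$. Then
$$p(t,c)=\min\{1,K(c-t)\},\qquad 0<t<c\le1.$$
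Theorem 2 applies for every $K\ge1$.

For identification alone, visits need not record the past.

**Proposition 1 (Identification from snapshots).** Suppose that a visit at time $s$ records only $L_s$. If the interim visits form a Poisson process with a constant positive rate, then $\mu$ is identified.

### 3.4 Stability of the identification

Theorem 2 relies on patients seen arbitrarily close to dropout. Arguments of this kind often lead to very slow rates. Here the loss is only logarithmic.

**Theorem 3 (Sharp modulus of continuity).** For an integer $K\ge1$ and $h\in(0,1]$, let
$$\psi_K(h)=h\left\{1+\frac{\log(e/h)}{K}\right\}^{1/2}.$$

(a) Under the shifted schedule, $\Omega(h)\lesssim\psi_K(h)$.

(b) Under any schedule with at most $K$ interim visits on average, $\Omega(h)\gtrsim\psi_K(h)$.

The constant in (a) does not depend on the state space, the dynamics of $L$, or the outcome function. Taking $Y^*$ to be any indicator shows that $\psi_K(h)$ controls the total variation distance between the dropout-free laws of the entire history. Thus any fitted model within Hellinger distance $h$ of the observed law estimates $\mu$ with error of order at most $\psi_K(h)$.

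### 3.5 A basic estimator

The simplest case has one effect-informative IE, such as a flare, at time $W\in(0,1]\cup\{\infty\}$. It becomes known at the next visit, and follow-up continues afterwards. Thus $L_t=1(W\le t)$ and $Y^*=1(W>1)$. Let $\mathcal M_1$ be the class of all such models with $\mu\ge1/4$. The law of $W$ is otherwise arbitrary, and the dropout hazard can depend on $W$ in any way once the flare has occurred.

Let $F(t)=\mathrm{pr}(C\le t,C<W)$ and $R(t)=\mathrm{pr}(W\wedge C>t)$. Before the flare, the dropout hazard is a function of time alone. Hence
$$\mu=\mathrm{pr}(W>1,C>1)\exp\Big(\int_0^1\frac{dF}{R}\Big).\tag{3}$$

Give each patient the weight $\xi=1(W\le S)/\max\{p(W,C),1/n\}$, which is zero if no flare is recorded. Set
$$\hat F(t)=\frac1n\sum_i(1-\xi_i)1(C_i\le t),\qquad \hat R(t)=1-\hat F(t)-\frac1n\sum_i\xi_i1(W_i\le t).$$
Define $\hat\mu^{\rm km}$ by substituting $\hat F$, $\max(\hat R,e^{-\Lambda}/4)$, and the proportion of flare-free completers into (3), and truncating the result at 1.

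This is a Kaplan–Meier-type estimator. A patient whose flare was recorded just before dropout stands in for others whose flares were missed. Those others look like ordinary dropouts, and the negative weight $1-\xi$ removes them.

## 4. A minimax optimal and doubly robust estimator

### 4.1 Construction

We return to general histories and use the shifted schedule. Let $\hat\lambda\in[0,\Lambda]$ and $\hat v\in[0,1]$ be non-anticipative estimates of the hazard and the prognosis. We take them from an independent sample and treat them as fixed. Put $\hat G_t=\exp(-\int_0^t\hat\lambda_s\,ds)$ and $\hat v_t=\hat v_0$ for $t<0$. For $\delta\in(0,1]$, define the moving average
$$\bar v_t=\frac1\delta\int_{t-\delta}^t\hat v_s\,ds.$$
Our estimator is $\hat\mu^{\rm dr}=n^{-1}\sum_i\phi(O_i)$, where
$$\phi(O)=\hat v_0+\int_0^S\frac{\hat v_t-\hat v_{t-\delta}}{\delta\,\hat G_t\,p(t,C)}\,dt+1(C>1)\frac{Y^*-\bar v_1}{\hat G_1}.\tag{4}$$

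The estimator starts from the baseline prognosis and adds each recorded change in prognosis. Each change is weighted by $1/\hat G_t$ for remaining in the trial and by $1/p(t,C)$ for being recorded. Under continuous monitoring, $p=1$ and (4) is the augmented inverse probability weighting score of Robins and Rotnitzky (1992), with prognosis estimate $\bar v$.

Weighting only the changes is what keeps the variance small. Because $v$ is a bounded martingale, its change over a period of length $u$ has mean square of order at most $u$, on average over time. A change at distance $u$ from dropout is recorded with probability $Ku$. The added variance is therefore of order $\int du/(Ku)$, and the moving average cuts off this logarithmic divergence at $u=\delta$.

### 4.2 Asymptotic properties

Let $\epsilon_\lambda=\|\hat\lambda-\lambda\|$ and $\epsilon_v=\|\hat v-v\|$. Let $\hat\sigma^2$ be the sample variance of the $\phi(O_i)$.

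**Theorem 4 (Double robustness and asymptotic distribution).** Under the shifted schedule, the following hold.

(a) The estimator is unbiased if $\hat\lambda=\lambda$. In general,
$$E(\hat\mu^{\rm dr}-\mu)^2\lesssim\frac1n+\Big(1+\frac{\epsilon_v^2}{\delta}\Big)\frac{\log(e/\delta)}{nK}+\epsilon_\lambda^2(\epsilon_v^2+\delta).$$

(b) Suppose that $\sqrt n\,\delta/\log n\to\infty$, that $\epsilon_\lambda(\epsilon_v+\sqrt\delta)=o(n^{-1/2})$, and that $\mathrm{var}(\phi)$ is bounded away from zero. Then $\sqrt n(\hat\mu^{\rm dr}-\mu)/\hat\sigma$ converges in distribution to $\mathcal N(0,1)$.

With $\delta=n^{-1/2}$, the estimator is consistent if either $\epsilon_\lambda\to0$ or $\epsilon_v\to0$. With $\delta=\max(\epsilon_v^2,1/n)$, the bound becomes
$$\frac1n+\frac{\log n}{nK}+\epsilon_\lambda^2\epsilon_v^2.$$
The rate conditions in (b) hold, for example, when $\delta=n^{-1/2}\log^2n$ and both errors are $O(n^{-b})$ for some $b>1/4$. Wald intervals then remain valid even if $\mathrm{var}(\phi)$ diverges. The theorem needs no smoothness of $\hat v$ or $\hat\lambda$ in time.

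### 4.3 Comparing schedules and estimators

**Theorem 5 (Minimax optimality).** For integers $n\ge2$ and $K\ge1$, let
$$r_n^2=\frac1n+\frac{\log n}{nK}.$$

(a) For every schedule with at most $K$ interim visits on average and every estimator $\hat\mu$,
$$\sup_{\mathcal M_1}E(\hat\mu-\mu)^2\gtrsim r_n^2.$$
There is a fixed pair $(\hat\lambda,\hat v)$, known to the analyst, such that this remains true when the supremum is restricted to models with $\epsilon_\lambda,\epsilon_v\le n^{-1/4}$.

(b) Under the shifted schedule, $\sup_{\mathcal M_1}E(\hat\mu^{\rm km}-\mu)^2\lesssim r_n^2$.

(c) Under the shifted schedule with $\delta=n^{-1/2}$, we have $E(\hat\mu^{\rm dr}-\mu)^2\lesssim r_n^2$ in every model with $\epsilon_\lambda,\epsilon_v\le n^{-1/4}$, whatever the history process.

Parts (a) and (b) give the minimax rate in a nonparametric model with no condition on nuisance estimates. Parts (a) and (c) show that general histories cost no more, once the nuisances are estimated at the customary rate. In both cases the parametric rate is attainable exactly when $K$ is at least of order $\log n$.

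## 5. Implications for trial design

To see the scale of Theorem 1, consider a 52-week trial with visits every four weeks, so that $K=12$. The values of $\Lambda$ below are illustrative, and the entries are worst-case calculations that use no trial data.

| Hazard bound $\Lambda$ per year | Gap for $\tau$, no interim visit | Gap for $\tau$, 12 fixed visits | Bias bound for the usual analysis, 12 fixed visits | Gap for $\tau$, shifted schedule |
|---|---|---|---|---|
| 0.1 | 0.100 | 0.023 | 0.014 | 0 |
| 0.5 | 0.490 | 0.113 | 0.069 | 0 |

For comparison, the doubly robust estimates of $\tau$ in Lu et al. (2025) range from $-0.002$ to $0.113$.

Halving the gap of a fixed schedule takes about four times as many visits. The shifted schedule removes the gap by randomizing the date of the first interim visit and keeping the usual spacing between interim visits. Allowing a few days of flexibility around fixed dates is not enough, because the periods between those windows violate the condition of Theorem 2.

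## 6. Future directions

### 6.1 Data collection

Our rates require visits to record the intervening history. Proposition 1 removes this requirement for identification, but we do not know the optimal rate for snapshots.

Visits may also affect dropout, contrary to Assumption 3. Because the schedule is randomized, one consequence of that assumption, the independence of $C$ and $\mathcal V$, can be tested exactly. Randomized visits do not protect against common causes of dropout and the outcome that are never recorded.

### 6.2 Nuisance estimation and efficiency

Theorem 4 and Theorem 5(c) take the accuracy of $\hat\lambda$ and $\hat v$ as given. Learning these functions under specific structural assumptions remains to be studied. Theorem 5 determines the optimal rate but not the optimal constant.

---

# Supplementary Material

Section A proves two lemmas, and Section B proves the results of the main text. We repeatedly use two consequences of Assumptions 2 and 3. Given $L$, the density of $C$ on $(0,1]$ is $\lambda_cG_c\le\Lambda$. For $t<C$, we have $\mathrm{pr}(S\ge t\mid L,C)=p(t,C)$.

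## A. Additional technical results

### A.1 Mean and variance of the score

**Lemma S1.** Use the shifted schedule, and let $\omega(u)=E\int_0^1(\hat v_t-\hat v_{t-u})^2dt$.

(a) The mean of $\phi$ satisfies
$$E\phi-\mu=E\int_0^1(v_t-\bar v_t)(\hat\lambda_t-\lambda_t)\frac{G_t}{\hat G_t}\,dt.$$

(b) If $\omega(u)\le B(u+\delta)$ for all $u\in(0,1]$ and some $B\ge1$, then $E\phi^2\lesssim1+B\log(e/\delta)/K$.

(c) We have $\omega(u)\le2u+6\epsilon_v^2$ and $\|\bar v-v\|\lesssim\epsilon_v+\sqrt\delta$.

*Proof.* The process $\bar v$ is absolutely continuous, with derivative $(\hat v_t-\hat v_{t-\delta})/\delta$. Define
$$Z_t=\hat v_0+\int_0^t\frac{d\bar v_s}{\hat G_s}=\frac{\bar v_t}{\hat G_t}-\int_0^t\frac{\bar v_s\hat\lambda_s}{\hat G_s}\,ds,$$
and put $Z_t=Z_0$ for $t<0$. The second expression follows by integration by parts. We have $|Z_t|\le e^\Lambda$ and $|\dot Z_t|\le e^\Lambda/\delta$.

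(a) By Fubini's theorem, $E(\phi\mid L,C)$ equals
$$\phi^{\rm full}=Z_{C\wedge1}+1(C>1)\frac{Y^*-\bar v_1}{\hat G_1},$$
and $|\phi^{\rm full}|\le e^\Lambda$. Let $q_t=G_t/\hat G_t$, so that $dq_t=q_t(\hat\lambda_t-\lambda_t)\,dt$. Integrating over $C$ gives
$$E(\phi^{\rm full}\mid L)=Y^*q_1+\int_0^1\bar v_t(\lambda_t-\hat\lambda_t)q_t\,dt=Y^*+\int_0^1(Y^*-\bar v_t)\,dq_t.$$
Take expectations. Since $q_t(\hat\lambda_t-\lambda_t)$ is a function of $\bar L_t$, we may replace $Y^*$ by $v_t$ inside the integral.

(b) For completers, $\phi=\phi^{\rm full}$. Now condition on $L$ and $C=c\le1$. Then
$$\phi=Z_0+\int_0^c\dot Z_t\,\frac{1(S\ge t)}{p(t,c)}\,dt.$$
The covariance of $1(S\ge t)/p(t,c)$ and $1(S\ge t')/p(t',c)$ is
$$\frac1{p(t\wedge t',c)}-1=\int_0^{1/K}1(t\ge c-u)\,1(t'\ge c-u)\,\frac{du}{Ku^2}.$$
Consequently,
$$\mathrm{var}(\phi\mid L,C=c)=\int_0^{1/K}(Z_c-Z_{c-u})^2\frac{du}{Ku^2}.\tag{S1}$$
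The bound on $\dot Z$ justifies the interchange of integrals.

For $0\le t<c$, integration by parts gives
$$Z_c-Z_t=\frac{\bar v_c-\bar v_t}{\hat G_c}-\int_t^c\frac{(\bar v_s-\bar v_t)\hat\lambda_s}{\hat G_s}\,ds.$$
Hence $|Z_c-Z_{c-u}|\le e^\Lambda(|\bar v_c-\bar v_{c-u}|+\Lambda u)$. The increment of $\bar v$ has two representations:
$$\bar v_c-\bar v_{c-u}=\frac1\delta\int_0^\delta(\hat v_{c-s}-\hat v_{c-s-u})\,ds=\frac1\delta\int_0^u(\hat v_{c-s}-\hat v_{c-s-\delta})\,ds.$$
Both integrands vanish when $c-s\le0$. Apply Jensen's inequality to the first representation for $u\ge\delta$, and to the second for $u<\delta$. This yields
$$E\int_0^1(\bar v_c-\bar v_{c-u})^2dc\le2B\min(u,u^2/\delta).$$
Integrate (S1) against the density of $C$, which is at most $\Lambda$. We obtain
$$E\,\mathrm{var}(\phi\mid L,C)\le\frac{2\Lambda e^{2\Lambda}}K\int_0^1\left\{2B\min\Big(\frac1u,\frac1\delta\Big)+\Lambda^2\right\}du\lesssim\frac{B\log(e/\delta)}K.$$
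Adding $E(\phi^{\rm full})^2\le e^{2\Lambda}$ proves (b).

(c) The function $V(t)=\mathrm{var}\{E(Y^*\mid\bar L_t)\}$ is nondecreasing and takes values in $[0,1/4]$. Martingale increments are orthogonal, so
$$E\int_u^1(v_t-v_{t-u})^2dt=\int_u^1\{V(t)-V(t-u)\}\,dt\le u/4.$$
The interval $t<u$ contributes at most $u$ to $\omega(u)$. Therefore
$$\omega(u)\le u+3(2\epsilon_v^2+u/4)\le2u+6\epsilon_v^2.$$
Finally, Jensen's inequality gives $\|\bar v-\hat v\|^2\le\sup_{u\le\delta}\omega(u)$, and the triangle inequality completes the proof. ∎

### A.2 A family of hard alternatives

Double integrals below are over $\{(t,c):0<t<c\le1\}$.

**Lemma S2.** There are a model in $\mathcal M_1$ and a constant $\kappa_0\in(0,1]$, both depending only on $\Lambda$, with the following property. For every measurable $\beta(t,c)\in[0,\kappa_0]$ there is a second model in $\mathcal M_1$, marked by primes, such that:

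(a) $\mu-\mu'\ge(2e)^{-1}\iint\beta$;

(b) under every schedule, $H^2(P,P')\lesssim\iint\beta^2p$;

(c) $|\lambda'-\lambda|+|v'-v|\lesssim\sup\beta$, uniformly in time and history.

*Proof.* In the first model, let $W$ have hazard 1 on $(0,1]$, and let $\lambda\equiv\lambda_0=\Lambda/2$. Then $\mu=e^{-1}$. The pair $(W,C)$ has the following sub-densities and mass.

| Event | Sub-density or mass |
|---|---|
| $C=c<W$, with $c\le1$ | $\alpha(c)=\lambda_0e^{-(1+\lambda_0)c}$ |
| $W=t<C=c\le1$ | $b(t,c)=\lambda_0e^{-t-\lambda_0c}$ |
| $W=t\le1$ and $C>1$ | $d(t)=e^{-t-\lambda_0}$ |
| $W>1$ and $C>1$ | $m=e^{-1-\lambda_0}$ |

We move mass from the first row to the second without changing the dropout time:
$$b'=b+\beta,\qquad\alpha'(c)=\alpha(c)-\int_0^c\beta(t,c)\,dt.$$
Keep $d$ and $m$ unchanged, and define
$$f'(t)=d(t)+\int_t^1b'(t,c)\,dc,\qquad R'(x)=m+\int_x^1\{\alpha'(t)+f'(t)\}\,dt.$$
Total mass is preserved, so $R'(0)=1$. When $\beta=0$, these functions are $f(t)=R(t)=e^{-(1+\lambda_0)t}$.

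In the second model, give $W$ the hazard $f'/R'$. Let the dropout hazard at time $x$ be
$$\lambda'_x=\frac{\alpha'(x)}{R'(x)}\ \text{ if }x<W,\qquad\lambda'_x=\frac{b'(W,x)}{d(W)+\int_x^1b'(W,c)\,dc}\ \text{ if }x\ge W.$$
For small $\kappa_0$, we have $\alpha'>0$, and all denominators are at least $m$. Each hazard therefore differs from its original value by at most a constant times $\sup\beta$. The same holds for $v'_t=1(W>t)\exp(-\int_t^1f'/R')$. This proves (c). It also shows that the second model belongs to $\mathcal M_1$ if $\kappa_0$ is small enough.

Integrating the hazards gives $\mathrm{pr}'(W\wedge C>x)=R'(x)$. For $t\le x\le1$, it also gives
$$\mathrm{pr}'(C>x\mid W=t<C)=\frac{d(t)+\int_x^1b'(t,c)\,dc}{f'(t)}.$$
Hence the second model has the sub-densities $\alpha',b',d$ and the mass $m$, as intended.

(a) We have $f'\ge f$ and
$$R'(x)=R(x)-\iint_{t<x<c}\beta\le R(x)\le1.$$
It follows that $\int_0^1f'/R'\ge1+\iint\beta$. Thus $\mu'\le e^{-1}\exp(-\iint\beta)$. The inequality $1-e^{-x}\ge x/2$ on $[0,1]$ gives (a).

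(b) Condition on the schedule, and let $S(c)$ be the last visit before $c$. The sub-laws for completers agree in the two models. For a dropout at time $c$ there are two cases.

- A flare is recorded at $t\le S(c)$. The sub-density $b(t,c)$ changes by $\beta(t,c)$.
- No flare is recorded. The sub-density $\alpha(c)+\int_{S(c)}^cb(t,c)\,dt$ changes by $-\int_0^{S(c)}\beta(t,c)\,dt$.

Both original sub-densities are at least $\lambda_0m$. Bound $H^2$ by the chi-squared divergence, and apply the Cauchy–Schwarz inequality to the second case:
$$H^2(P,P')\le\frac2{\lambda_0m}E\int_0^1\int_0^{S(c)}\beta(t,c)^2\,dt\,dc=\frac2{\lambda_0m}\iint\beta^2p.\qquad∎$$

## B. Proofs

### B.1 Proof of Theorem 1

**Upper bound in (a).** Take two models with the same observed law, and let $Q$ and $Q'$ be their laws of $L$. On the event $C>t_j$, the history $\bar L_{t_j}$ is observed and has sub-law $G_{t_j}dQ$. Therefore, on the $\sigma$-field generated by $\bar L_{t_j}$,
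$$\frac{dQ'}{dQ}=M_j:=\frac{G_{t_j}}{G'_{t_j}}.$$
So $M$ is a $Q$-martingale with $M_0=1$ and $M_j/M_{j-1}\in[e^{-\gamma_j},e^{\gamma_j}]$. Since $Y^*\in[0,1]$,
$$|\mu-\mu'|\le E(M_{K+1}-1)_+.$$

A convex function lies below its chords. Among laws on $[e^{-\gamma_j},e^{\gamma_j}]$ with mean one, its expectation is thus largest for the law supported on the two endpoints. That law gives $e^{\pm\gamma_j}$ the probability $e^{\mp\gamma_j/2}/\{2\cosh(\gamma_j/2)\}$.

Apply this fact conditionally, starting from $j=K+1$ and the function $x\mapsto(x-1)_+$, and working backwards. At each step, averaging over the two-point multiplier leaves a convex function of $M_{j-1}$. We arrive at
$$E(M_{K+1}-1)_+\le\frac{E\{e^{-D/2}(e^D-1)_+\}}{\prod_j\cosh(\gamma_j/2)}=\Gamma.$$
The equality uses the symmetry of $D$ and the identity $E\cosh(D/2)=\prod_j\cosh(\gamma_j/2)$.

**Lower bound in (a).** Fix $\eta>0$ smaller than every interval length, and put $\tilde\gamma_j=\gamma_j-\Lambda\eta$. Let the history reveal a sign $\zeta_j$ at time $t_{j-1}+\eta$. For $s\in\{-1,1\}$, define model $s$ as follows. The signs are independent, with
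$$\mathrm{pr}(\zeta_j=s)=\frac{e^{\tilde\gamma_j}}{1+e^{\tilde\gamma_j}}.$$
The dropout hazard is $\Lambda1(\zeta_j=s)$ on $(t_{j-1}+\eta,t_j]$, and it is zero elsewhere.

Consider a patient present at $t_{j-1}$. In either model, and for either sign value, the probability of reaching $t_j$ with that value of $\zeta_j$ is $1/(1+e^{\tilde\gamma_j})$. In either model, the dropout density at time $t_{j-1}+\eta+u$ is $\Lambda e^{\tilde\gamma_j-\Lambda u}/(1+e^{\tilde\gamma_j})$, and $\zeta_j$ then goes unrecorded. The two observed laws therefore coincide.

Let $\tilde D=\sum_j\tilde\gamma_j\zeta_j$ and $Y^*=1(\tilde D>0)$. Relative to fair signs, model $s$ has density $e^{s\tilde D/2}/\prod_j\cosh(\tilde\gamma_j/2)$. The two values of $\mu$ thus differ by $\Gamma$ evaluated at $\tilde\gamma$. Let $\eta\downarrow0$.

**Part (b).** We have $1\le E\cosh(D/2)\le e^{\rho^2/8}$. Since $ED^2=\rho^2$ and $ED^4\le3\rho^4$, Hölder's inequality gives $E|D|\ge\rho/\sqrt3$. The lower bound follows from $\sinh x\ge x$ for $x\ge0$.

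For the upper bound, write $\sinh^2=(\cosh-1)(\cosh+1)$. The Cauchy–Schwarz inequality gives
$$\Gamma^2\le1-\{E\cosh(D/2)\}^{-2}\le1-e^{-\rho^2/4}\le\rho^2/4.$$

For equal spacing, $\rho=\Lambda/\sqrt{K+1}\to0$. Because $|D|\le\Lambda$, we have $E\sinh(|D|/2)=E|D|/2+O(\rho^3)$. The central limit theorem and uniform integrability give $E|D|/\rho\to\sqrt{2/\pi}$, which proves the asymptotic formula.

**Part (c).** Assumption 2 gives $w_j=E(G_{t_j}/G_{t_{j-1}}\mid\bar L_{t_{j-1}})$. Let $X_j=\log\{G_{t_j}/(G_{t_{j-1}}w_j)\}$. Given $\bar L_{t_{j-1}}$, the variable $e^{X_j}$ has mean one, and $X_j$ lies in an interval of length $\gamma_j$. Hoeffding's lemma then gives $-EX_j\le\gamma_j^2/8$.

The measure $dQ^\circ=\exp(\sum_jX_j)\,dQ$ is a probability law, and $\mu^\circ$ is the mean of $Y^*$ under it. We have $\mathrm{KL}(Q\,\|\,Q^\circ)=-\sum_jEX_j\le\rho^2/8$. By Pinsker's inequality, the total variation distance between $Q$ and $Q^\circ$ is at most $\rho/4$. ∎

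### B.2 Proof of Theorem 2

Suppose that $p$ is positive. Equation (2) follows by conditioning on $(L,C)$. Its right-hand side involves only observed data, so the sub-law of $(\bar L_t,C)$ on $\{C>t\}$ is identified for each $t<1$.

These sub-laws determine the functions $w_j$ of any fixed grid. Together with the data of completers, they determine $\mu_J^\circ$. Theorem 1(c) gives $|\mu_J^\circ-\mu|\le\Lambda/(4\sqrt J)$, so $\mu=\lim_J\mu_J^\circ$ is identified.

Conversely, suppose that $p(t_0,c_0)=0$ for some $0<t_0<c_0\le1$. Then $p$ vanishes on the triangle $t_0\le t<c\le c_0$. Apply Lemma S2 with $\beta=\kappa_0$ on this triangle and $\beta=0$ elsewhere. The two models have the same observed law and different values of $\mu$. ∎

### B.3 Proof of Proposition 1

Let $g$ be bounded, measurable, and continuous in its state arguments. For $0<s_1<\dots<s_m<1$, consider
$$\Psi(s_1,\dots,s_m)=E\{g(L_0,L_{s_1},\dots,L_{s_m},C)1(C>s_m)\}.$$
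This is the conditional mean of an observed quantity, given that the interim visits are exactly $s_1,\dots,s_m$. Poisson schedules have a positive density on each such simplex, so $\Psi$ is identified almost everywhere. By dominated convergence, $\Psi$ is continuous under simultaneous limits from the right. It is therefore identified everywhere.

Finite-dimensional distributions determine the law of a right-continuous path. Hence the sub-law of $(\bar L_t,C)$ on $\{C>t\}$ is identified for every $t<1$. The same argument, with $L_1$ added to the arguments of $g$ and $1(C>1)$ as the indicator, identifies the sub-law of $\bar L_1$ among completers. The proof of Theorem 2 now applies. ∎

### B.4 Proof of Theorem 3

**Part (a).** Take two models with $H(P,P')\le h$. We build a single score $\phi$ from the hazard of the first model and the prognosis of the second:
$$\hat\lambda=\lambda,\qquad\hat v=v',\qquad\delta=h^2.$$
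By Lemma S1(a), $E\phi=\mu$. Under the second model, $\epsilon_v=0$. Parts (a) and (c) of that lemma therefore give $|E'\phi-\mu'|\lesssim h$ and $\omega'(u)\le2u$, where $\omega'$ is $\omega$ computed under the second model.

Next we bound $\omega$ under the first model. Let $f\in[0,1]$ be any function of $\bar L_1$. The variable $f1(C>1)$ is observed, so the triangle inequality gives
$$[E\{f1(C>1)\}]^{1/2}\le[E'\{f1(C>1)\}]^{1/2}+h.$$
Since $G_1\ge e^{-\Lambda}$, it follows that
$$Ef\le e^\Lambda E\{f1(C>1)\}\le2e^\Lambda(E'f+h^2).$$
Taking $f=\int_0^1(\hat v_t-\hat v_{t-u})^2dt$ gives $\omega(u)\le4e^\Lambda(u+\delta)$.

Lemma S1(b) now applies under both models, and
$$E\phi^2+E'\phi^2\lesssim1+\log(e/h)/K.$$
By the Cauchy–Schwarz inequality,
$$|E\phi-E'\phi|\le h\,(2E\phi^2+2E'\phi^2)^{1/2}\lesssim\psi_K(h).$$
Combining this with the two bounds on the means proves (a).

**Part (b).** Each interim visit belongs to $[t,t+u)$ for a set of $t$ of length at most $u$. Thus
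$$\int_0^{1-u}p(t,t+u)\,dt\le Ku.\tag{S2}$$
Put $u_0=\sqrt h/(2e)$ and $\ell=\log\{1/(2u_0)\}=\log(e/\sqrt h)\ge1$. For a small constant $\kappa>0$ and $u=c-t$, define
$$\beta(t,c)=\kappa h\left\{1+\frac{1(u_0\le u\le1/2)}{u\sqrt{K\ell}}\right\}.$$
Direct integration and (S2) give
$$\sup\beta\le7\kappa\sqrt h,\qquad\iint\beta^2p\le3\kappa^2h^2,\qquad\iint\beta\ge\frac{\kappa h}2\big(1+\sqrt{\ell/K}\big).\tag{S3}$$
Choose $\kappa$ small, depending only on $\Lambda$. Lemma S2 then gives $H(P,P')\le h$. Because $\ell\ge\frac12\log(e/h)$, it also gives $\mu-\mu'\gtrsim\psi_K(h)$. ∎

### B.5 Proof of Theorem 4

**Part (a).** Lemma S1(a), Lemma S1(c), and the Cauchy–Schwarz inequality give
$$|E\phi-\mu|\le e^\Lambda\epsilon_\lambda\|\bar v-v\|\lesssim\epsilon_\lambda(\epsilon_v+\sqrt\delta).$$
Lemma S1(b) applies with $B=2+6\epsilon_v^2/\delta$. Add the squared bias to $E\phi^2/n$.

**Part (b).** The bias is $o(n^{-1/2})$, and $\mathrm{var}(\phi)$ is bounded away from zero. We verify Lindeberg's condition.

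Let $\Theta=\log[1/\{K(C-S)\}]\ge0$ for dropouts, and let $\Theta=0$ for completers. For a dropout,
$$\phi=Z_S+\int_0^S\dot Z_t\left\{\frac1{p(t,C)}-1\right\}dt.$$
The bounds on $Z$ and $\dot Z$ give $|\phi|\le e^\Lambda(1+\Theta/\delta)$, which also holds for completers.

The event $\Theta>x$ requires either an interim visit within $e^{-x}/K$ before $C$, or $C<e^{-x}/K$. Hence $\mathrm{pr}(\Theta>x)\le(1+\Lambda)e^{-x}$.

Also $|E\phi|\le e^\Lambda$. For each $\eta>0$, there is therefore a constant $\eta'>0$ such that, for large $n$,
$$E\big\{(\phi-E\phi)^2\,1(|\phi-E\phi|>\eta\sqrt n)\big\}\lesssim\delta^{-2}\exp(-\eta'\sqrt n\,\delta).$$
This tends to zero because $\sqrt n\,\delta/\log n\to\infty$.

Lindeberg's condition implies the central limit theorem. It also implies that $\hat\sigma^2/\mathrm{var}(\phi)\to1$ in probability, by the weak law for the triangular array of squares. Slutsky's theorem completes the proof. ∎

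### B.6 Proof of Theorem 5

**Part (a).** Use the two models from the proof of Theorem 3(b), with $h=1/(2\sqrt n)$. Their $n$-fold observed laws have squared Hellinger distance at most $nh^2=1/4$. Their total variation distance is thus at most $1/2$. Le Cam's two-point inequality gives, for every estimator,
$$\max\{E(\hat\mu-\mu)^2,\ E'(\hat\mu-\mu')^2\}\ge\frac{(\mu-\mu')^2}{16}\gtrsim\psi_K(h)^2\gtrsim r_n^2.$$

Let $(\hat\lambda,\hat v)$ be the hazard and prognosis of the first model. By (S3) and Lemma S2(c), both models satisfy $\epsilon_\lambda,\epsilon_v\le n^{-1/4}$ when $\kappa$ is small enough.

**Part (b).** Let $\xi^*=1(W<C,\ W\le1)$. Replacing $\xi$ by $\xi^*$ would make $\hat F$ and $\hat R$ unbiased. We have $0\le E(\xi\mid W,C)\le\xi^*$, and the second inequality is strict only if $0<C-W<1/(nK)$ and $C\le1$. That event has probability at most $\Lambda/(nK)$. So the biases of $\hat F$ and $\hat R$ are at most $2\Lambda/(nK)$, uniformly in $t$. Moreover,
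$$E\xi^2\le1+\Lambda\int_0^{1/K}\frac{Ku}{\max(Ku,1/n)^2}\,du=1+\frac\Lambda K\Big(\frac12+\log n\Big).$$

For independent copies $(X_i,U_i)$ of any pair of real variables,
$$E\sup_t\Big|\frac1n\sum_iX_i1(U_i\le t)-E\{X1(U\le t)\}\Big|^2\le\frac{16\,EX^2}n.$$
To see this, symmetrize, sort the terms by $U_i$, and apply Doob's maximal inequality to the random signs. Applying it to the sums that define $\hat F$ and $\hat R$ gives
$$E\|\hat F-F\|_\infty^2+E\|\hat R-R\|_\infty^2\lesssim r_n^2.\tag{S4}$$

Let $r_0=e^{-\Lambda}/4$, so that $R\ge r_0$ on $[0,1]$. Put $I=\int_0^1dF/R\le\Lambda$ and $\hat I=\int_0^1d\hat F/\max(\hat R,r_0)$. Since $E\xi\le1$, Chebyshev's inequality shows that $n^{-1}\sum_i\xi_i\le2$ outside an event of probability at most $E\xi^2/n\lesssim r_n^2$. Outside that event, $\hat F$ has total variation at most 3. The function $1/R$ is monotone, so integration by parts yields
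$$|\hat I-I|\le\frac2{r_0}\|\hat F-F\|_\infty+\frac3{r_0^2}\|\hat R-R\|_\infty.$$

Both $\hat\mu^{\rm km}$ and $\mu$ lie in $[0,1]$. By (3), their difference is at most a constant times the sum of $|\hat I-I|$ and the error in the proportion of flare-free completers. This follows from the mean value theorem when $|\hat I-I|\le1$, and it is immediate otherwise. The proportion has variance at most $1/n$, so (S4) proves (b).

**Part (c).** Put $\delta=n^{-1/2}$ in Theorem 4(a). Then $\epsilon_v^2/\delta\le1$ and $\epsilon_\lambda^2(\epsilon_v^2+\delta)\le2/n$, which gives the stated bound. ∎
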